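\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qJL}{q_{\mathrm{JL}}}
\newcommand{\pJL}{p_{\mathrm{JL}}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Classification of blow-up rates]{Classification of blow-up rates for semilinear heat equations in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radially decreasing solutions of $u_t=\Delta u+f(u)$ in a ball, where $f$ is Sobolev supercritical and need not be scale invariant. Fujishima and Kan proved that, below the Joseph--Lundgren growth rate, all blow-up is of type I and all global solutions are bounded.

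We determine exactly when each of these conclusions holds. Type II blow-up occurs for every $f$ at or above the Joseph--Lundgren growth rate, even if the singular steady state has infinite Morse index. Unbounded global solutions occur precisely when this steady state is stable near the origin. At the critical growth rate, a second-order term of $f$ decides how fast type II blow-up can be. For one sign of this term the ODE rate is exceeded by arbitrary powers of $1/(T-t)$. For the other sign it is exceeded at most by a factor $\exp(C|\log(T-t)|^{k/2})$, where $k<2$ is the order of the term, and the exponent $k/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
Let $N\ge3$, $R>0$ and $b\ge 0$. This paper concerns the unbounded solutions of
\begin{equation}\label{heat}
u_t=\Delta u+f(u)\ \text{ in } B_R\times(0,T),\qquad u=b\ \text{ on }\partial B_R\times(0,T).
\end{equation}
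By a \emph{solution} we always mean a classical solution which is continuous on $\overline{B_R}\times[0,T)$, radial, and nonincreasing in $r=|x|$. Our standing assumptions are
\begin{equation}\label{f1}
f\in C^2[0,\infty),\qquad f>0\ \text{ on }[0,\infty),\tag{$f_1$}
\end{equation}
\begin{equation}\label{f2}
F(u):=\int_u^\infty\frac{ds}{f(s)}<\infty,\qquad q:=\lim_{u\to\infty}\frac{f'(u)^2}{f(u)f''(u)}<\frac{N+2}{4}.\tag{$f_2$}
\end{equation}
Then $q\ge1$. One has $q=p/(p-1)$ for $f=(1+u)^p$, and $q=1$ for $e^u$ and $e^{e^u}$. The Joseph--Lundgren growth rate is
\[
\qJL=\frac{N-2\sqrt{N-1}}4 .
\]
It is less than $1$ for $N\le9$ and equal to $1$ for $N=10$. For $N\ge11$ we put $\pJL=\qJL/(\qJL-1)$.

If $u$ blows up at $T<\infty$, then $u_t(0,t)\le f(u(0,t))$ gives
\[
E(t):=\log\frac{T-t}{F(u(0,t))}\ge0 .
\]
This quantity measures the excess of the blow-up rate over that of $u'=f(u)$. The blow-up is of \emph{type I} if $E$ is bounded, and of \emph{type II} otherwise.

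For supercritical pure powers, Matano and Merle \cite{MM} excluded radial type II blow-up when $p<\pJL$. Herrero and Vel\'azquez \cite{HV} constructed it for $p>\pJL$ (see also \cite{Miz04,Collot}), and Seki \cite{Seki} did so for $p=\pJL$. Extending \cite{CFG,FP}, Fujishima and Kan \cite[Theorems 1.1 and 1.2]{FK} proved for general $f$ that, if $q>\qJL$, then every blow-up solution of \eqref{heat} is of type I and every global solution is bounded. They derive both conclusions from the oscillation of the regular steady states of a limiting equation around its singular one.

This leaves the question of whether the condition $q>\qJL$ is necessary. The constructions just mentioned use the scale invariance of $u^p$ and an explicit spectrum, neither of which is available under \eqref{f2}. The case $q=\qJL$ is especially unclear, because Kumagai \cite{Ku} discovered that the steady states may or may not oscillate there. Our first result shows that the two conclusions of \cite{FK} separate in this case, and that a new kind of blow-up rate appears.

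\begin{theorem}\label{thm:example}
Let $N\ge10$ and $\nu\in\R$, with $\nu>-1$ if $N=10$. Let
\[
f(u)=\begin{cases}\exp\big((1+u)^{1+\nu}\big)&\text{if }N=10,\\ (1+u)^{\pJL}(\log(2+u))^{\nu}&\text{if }N\ge11.\end{cases}
\]
\begin{itemize}
\item[(i)] If $\nu<0$, all global solutions are bounded. The quantity
\[
\limsup_{t\to T}E(t)\,|\log(T-t)|^{-1/2}
\]
is finite for every blow-up solution and positive for some.
\item[(ii)] If $\nu\ge0$, there are unbounded global solutions for suitable $R$ and $b$. For all $R$, $b$ and $\Lambda>0$, some blow-up solution satisfies $\limsup_{t\to T}E(t)/|\log(T-t)|\ge\Lambda$.
\end{itemize}
\end{theorem}

To state the general results, let $V$ be the radial singular solution of $-\Delta V=f(V)$. It exists and is unique by Miyamoto and Naito \cite{MN}. We call $V$ \emph{locally stable} if $\int|\nabla\xi|^2\ge\int f'(V)\xi^2$ for all $\xi\in C^1_c(B_{r_0})$, for some $r_0>0$. By Hardy's inequality this holds for $q<\qJL$ and fails for $q>\qJL$. For $q=\qJL$, Kumagai \cite{Ku} introduced the condition
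\begin{equation}\label{F1}
(f'(u)F(u)-\qJL)(-\log F(u))^k\to\gamma\quad\text{as }u\to\infty,\qquad 0<k\le2,\tag{$F_1$}
\end{equation}
and the two cases
\begin{gather}
k<2,\ \gamma>0\qquad\text{or}\qquad k=2,\ \gamma>\tfrac1{4\sqrt{N-1}},\tag{A}\\
k<2,\ \gamma<0\qquad\text{or}\qquad k=2,\ \gamma<\tfrac1{4\sqrt{N-1}}.\tag{B}
\end{gather}
The idea of \cite{Ku} is to expand $f'(V)$ to second order and to compare the result with the logarithmic remainder in Hardy's inequality. It shows that $V$ is locally stable in case (B) but not in case (A), and it is used there to classify the bifurcation diagrams of the Gelfand problem. We apply it to \eqref{heat}.

\begin{theorem}\label{thm:main}
Assume \eqref{f1} and \eqref{f2}.
\begin{itemize}
\item[(i)] For any given $R$ and $b$, problem \eqref{heat} has a type II blow-up solution if and only if $q\le\qJL$.
\item[(ii)] Problem \eqref{heat} has an unbounded global solution for some $R$ and $b$ if and only if $V$ is locally stable.
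\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:rate}
Assume \eqref{f1}, \eqref{f2} and $q\le\qJL$, and fix $R$ and $b$.
\begin{itemize}
\item[(i)] If $V$ is locally stable, then for every $\Lambda>0$ there is a blow-up solution with $\limsup_{t\to T}E(t)/|\log(T-t)|\ge\Lambda$.
\item[(ii)] If \eqref{F1} holds, there is a blow-up solution with
\[
\limsup_{t\to T}\frac{E(t)}{|\log(T-t)|^{k/2}}>0.
\]
\item[(iii)] If \eqref{F1} holds with $k<2$ and $\gamma>0$, then the upper limit in {\rm(ii)} is finite for every blow-up solution.
\end{itemize}
\end{theorem}

\begin{remark}
The case $q>\qJL$ of Theorem \ref{thm:main} is due to \cite{FK}, and the existence part of Theorem \ref{thm:main} (ii) follows from \cite{BCMR,BV}. Theorem \ref{thm:main} (i) requires no closeness to a model nonlinearity and no rate of convergence in \eqref{f2}. The class contains $e^u$, for which the existence of type II blow-up is asked in \cite{So}. Our lower bounds for $E$ hold along sequences of times, and we do not claim exact asymptotics.
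\end{remark}

\begin{corollary}\label{cor}
Assume \eqref{f1}, \eqref{f2} and \eqref{F1}. Then type II blow-up always occurs. In case {\rm(A)} all global solutions are bounded. In case {\rm(B)} there are unbounded global solutions for suitable $R$ and $b$.
\end{corollary}

A type II solution with a logarithmic excess factor is known for the Lepin exponent \cite{Seki2}, where it coexists with polynomially faster ones. In Theorem \ref{thm:rate} (iii), no solution has a polynomial excess. Without radial symmetry, type II blow-up also occurs below $\pJL$; see \cite{QS} and the references in \cite{dPMWZ}. Recent results on the asymptotics of type I blow-up for general $f$ can be found in \cite{FII}.

Our solutions come from the following theorem, which needs no information on the stability of $V$.

\begin{theorem}\label{thm:collapse}
Assume \eqref{f1}, \eqref{f2} and $q\le\qJL$. There is $\rho\in(0,R)$ such that, for every odd $m\ge3$, problem \eqref{heat} has a solution with finite blow-up time $T$ and the following properties. For $0\le t<T$ the function $u(\cdot,t)-V$ has exactly $m$ zeros $r_1(t)<\dots<r_m(t)$ in $(0,\rho]$. They are simple, they lie in $(0,\rho)$, and
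\[
\liminf_{t\to T}r_m(t)=0 .
\]
\end{theorem}

We prove it without matched asymptotics. Brouwer's no-retraction theorem forces $m$ intersections with a regular steady state to reach the origin simultaneously, and we let this steady state tend to $V$. That intersection numbers govern type II rates is known for pure powers from Mizoguchi's work \cite{Miz11}.

The idea of \cite{Ku} then converts the intersections into a rate. We scale the logarithmic Hardy inequality to a ball of radius comparable to $\sqrt{T-t}$. Outside the core of the solution its remainder is at least of order $(1+E)^{-2}r^{-2}$, while the second-order term of $f'(V)$ is at most of order $|\log(T-t)|^{-k}r^{-2}$. When $m$ is large the remainder cannot dominate at all late times. This is the origin of the exponent $k/2$.

Section 2 contains known tools and a priori estimates. In Section 3 we show that a solution which remains large at the origin must be close to $V$. Section 4 deals with intersections and contains the proof of Theorem \ref{thm:collapse}. The other results are proved in Section 5.

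\section{Preliminaries}
We extend $f$ to a positive $C^2$ function on $\R$ which is bounded on $(-\infty,0]$. Let $v_\alpha$ be the regular radial solution of $-\Delta v=f(v)$ with $v(0)=\alpha$. Put
\[
a=q-1,\qquad A=2N-4q,\qquad H=(N-2)^2/4.
\]

\begin{theorem}[see {\cite{MN}} and {\cite[Lemma 2.1, Theorems 3.1 and 3.3]{Ku}}]\label{thm:known}
Assume \eqref{f1} and \eqref{f2}. Then $f',f''>0$ for large $u$, and $f'F\to q$ and $f/(uf')\to a/q$ as $u\to\infty$. Moreover, $F(V(r))=(1+o(1))r^2/A$ as $r\to0$, and $v_\alpha\to V$ in $C^2_{\rm loc}(0,\infty)$ as $\alpha\to\infty$. If \eqref{F1} holds, then
\begin{equation}\label{second}
r^2f'(V(r))=H+\frac{2^{2-k}\gamma\sqrt{N-1}+o(1)}{|\log r|^k}\qquad\text{as }r\to0.
\end{equation}
\end{theorem}

We also use three facts on linear equations.

\begin{lemma}\label{lem:linear}
\begin{itemize}
\item[(i)] {\rm(\cite{An,CP})} Let $w\not\equiv0$ be a radial solution of $w_t=\Delta w+Ww$, with $W$ bounded, in a closed ball or annulus. Assume that on each boundary sphere $w$ vanishes either always or never. Then, after the initial time, the number of zeros of $r\mapsto w(r,t)$ is finite and nonincreasing, and it drops across each time at which a zero is multiple. A zero at $r=0$ is multiple. The number of sign changes never exceeds that of the initial datum.
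\item[(ii)] {\rm(\cite{AV,EFV})} Let $|w_t-\Delta w|\le C(|w|+|\nabla w|)$ locally in $\Omega\times(t_0,t_1]$, with $\Omega$ open and connected. If $w(\cdot,t_1)$ vanishes on a nonempty open set, then it vanishes in $\Omega$.
\item[(iii)] {\rm(\cite{ESS})} Let $\Omega$ be the exterior of a ball. If $|w_t-\Delta w|\le C|w|$ and $|w|\le Ce^{C|x|^2}$ in $\Omega\times(t_0,t_1]$, and $w(\cdot,t_1)=0$ in $\Omega$, then $w\equiv0$.
\end{itemize}
\end{lemma}

Until Subsection \ref{sec:final} we assume \eqref{f1}, \eqref{f2} and $q\le\qJL$. Hence
\[
N\ge10,\qquad N-4q\ge6,\qquad A\ge16,\qquad \lim_{r\to0}r^2f'(V)=qA\le H.
\]
Constants may depend on $N,f,R,b$.

\subsection{Rescaling}
Following the quasi-scaling of \cite{Fu} (see also \cite{FK,MN}), we set
\[
U=-\log F(u),\qquad S=-\log F(V),\qquad \varphi=U-S,\qquad \sa(U)=f'(u)F(u)-1 .
\]
Then
\begin{equation}\label{Ueq}
U_t=\Delta U+\sa(U)|\nabla U|^2+e^U .
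\end{equation}
The function $\sa$ is bounded. As $U\to\infty$ we have $\sa\to a$ and $\sa'=ff''F^2-f'F\to0$.

Let $\su(\lambda)=F^{-1}(\lambda^2)$ and $\sff(\lambda)=f(\su(\lambda))$. The \emph{rescaling} of $U$ by $\lambda$ about a time $t_0$ is $U^\lambda(r,t)=U(\lambda r,t_0+\lambda^2t)+2\log\lambda$. The corresponding affine rescaling of $u$ is
\[
z=\frac{u-\su(\lambda)}{\lambda^2\sff(\lambda)}=\Theta_\lambda(U^\lambda),\qquad
\Theta_\lambda(U)=\int_0^U\exp\Big(\int_0^s\sa(\sigma-2\log\lambda)\,d\sigma\Big)ds .
\]
In the new variables,
\begin{equation}\label{zeq}
z_t-\Delta z=g_\lambda(z):=\frac{f(u)}{\sff(\lambda)}=\Theta_\lambda'(U^\lambda)e^{U^\lambda},\qquad g_\lambda'(z)=(1+\sa(U))e^{U^\lambda}.
\end{equation}
As $\lambda\to0$, $\Theta_\lambda$ converges in $C^2_{\rm loc}$ to $\Theta(U)=(e^{aU}-1)/a$. Also, $g_\lambda$ converges to $g(z)=(1+az)_+^{1+1/a}$, uniformly where $z$ is bounded above. For $a=0$ these limits read $\Theta(U)=U$ and $g(z)=e^z$. If $a>0$, then $u\ge0$ and $fF/u\to a$ give $z\ge-1/a-o(1)$.

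By \eqref{zeq} and parabolic estimates, locally bounded rescalings with $\lambda\to0$ subconverge, with their gradients, to a solution of \eqref{Ueq} with $\sa\equiv a$. In particular, $S^\lambda\to S_0:=\log(A/r^2)$ in $C^1_{\rm loc}(0,\infty)$, and so $rS'(r)\to-2$ as $r\to0$.

Fix $u_*>b$ with $f',f''>0$ on $[u_*,\infty)$. Then $\tilde f=(f-f(u_*))\chi_{[u_*,\infty)}$ is a convex minorant of $f$. Fix $d_0\in(0,1)$ so that $\su(d_0)>u_*+1$, and so that $\tilde f\ge f/2$ and $|f'F-q|\le1/4$ on $[\su(d_0),\infty)$. Since $\lambda\sff'/\sff=-2f'F$,
\begin{equation}\label{potter}
(d/\mu)^{3/2}\le\sff(\mu)/\sff(d)\le(d/\mu)^{2q+1/2}\qquad\text{for }0<\mu\le d\le d_0 .
\end{equation}
Finally, fix $\rho<\min\{R,d_0\}/3$ with $S>3-2\log d_0$ on $(0,2\rho]$. On this interval $|V'|\le Cr\sff(r)\le Cr^{1/2-2q}$, so $V\in H^1(B_\rho)$.

\subsection{A priori estimates}
In this subsection $u$ is any solution on $[0,T)$, where $T\le\infty$ need not be maximal. The constants do not depend on $u$ or $T$.

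\begin{lemma}\label{lem:bound}
\begin{itemize}
\item[(i)] We have $f(u)\le C(1+u)/\min\{r^2,T-t\}$ and $u\le C\min\{r^2,T-t\}^{-(N-2)/4}$.
\item[(ii)] For $\varepsilon\in(0,1)$ there is $C_0$ such that, with $d=\min\{r,\sqrt{T-t},d_0\}$,
\[
e^{U}\le C_0d^{-2},\qquad|\nabla u|\le C_0\,d\,\sff(d)\qquad\text{for }\varepsilon\le t<T.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is Kaplan's argument \cite{Ka}. Let $\delta^2=\min\{r^2,T-t\}$, and let $y$ be the mean of $u$ against the first Dirichlet eigenfunction of $B_\delta$. Then $y(t)\ge u(r,t)$ and $y'\ge\tilde f(y)-Cy/\delta^2$. For large $y$ the quotient $f(y)/y$ increases and $F(y)\le Cy/f(y)$. If $\delta^2f(u)/(1+u)$ were large at $(r,t)$, we would have $y'\ge f(y)/4$ from then on, and $y$ would blow up before $t+\delta^2$. The second bound follows because $f(u)\ge cu^{(N+2)/(N-2)}$.

(ii) Let $0\le t_1<t_2<T$ with $\varepsilon\le t_2-t_1\le2\varepsilon$. In this proof we define $d$ with $t_2$ in place of $T$. Put
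\[
L(t)=\sup_x\frac{|\nabla u(x,t)|}{d\,\sff(d)},\qquad K=\sup_{t_1<t<t_2}(t-t_1)^{n}L(t)<\infty,\qquad n=\frac{N+1}2 .
\]
We claim that
\begin{equation}\label{logL}
d^2e^{U}\le C\log(2+L(t)).
\end{equation}
We may assume that $u(r,t)=\su(\mu)$ with $\mu\le d/3$. Let $\tau=8\mu^2$, let $\Delta_D$ be the Dirichlet Laplacian, and put
\[
y(s)=b+\big[e^{(\tau-s)\Delta_D}(u(t+s)-b)\big](0),\qquad0\le s\le\tau .
\]
Since $\tilde f(b)=0$, Jensen's inequality gives $y'\ge\tilde f(y)$. As $y$ is bounded, $y(0)<\su(2\mu)\le\su(\mu)-3\mu^2\sff(d)$.

On the other hand, $u(x,t)\ge\su(\mu)-L(t)\,d\,\sff(d)(|x|-r)_+$, where $d=d(r,t)$. The right side is concave. Its heat flow in $\R^N$ therefore decreases in time, and stays below $b$ on $\partial B_R$. By comparison,
\[
y(0)\ge\su(\mu)-CL(t)\,d^2\sff(d)e^{-cd^2/\mu^2}.
\]
The two bounds for $y(0)$ give \eqref{logL}.

By \eqref{logL} and \eqref{potter}, $f(u)\le C(1+L(t))^{1/2}\sff(d)$. The gradient of the Dirichlet heat kernel is bounded by $Ct^{-n}e^{-c|x-x'|^2/t}$. Since $2q+1/2<N$, \eqref{potter} shows that the integrals
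\[
\int_{B_R}\frac{\sff(\min\{|x'|,d_0\})}{|x-x'|^{N-1}}\,dx',\qquad
\int_{t_1}^t\frac{\sff(\min\{\sqrt{t_2-s},d_0\})}{\sqrt{t-s}}\,ds
\]
are at most $Cd\,\sff(d)$, with $d=d(|x|,t)$. We apply Duhamel's formula from the time $(t_1+t)/2$, at which $\|u\|_{L^1}\le C$ by (i). It gives $K\le C+C(1+K)^{1/2}$, and hence $K\le C$. For a given $t\ge\varepsilon$, it remains to take $t_1=t-\varepsilon$ and $t_2=\min\{t+\varepsilon,(t+T)/2\}$.
\end{proof}

The next lemma is a variant of the nondegeneracy of blow-up of Giga and Kohn \cite{GK}.

\begin{lemma}\label{lem:local}
Let $\varepsilon,\eta\in(0,1)$. There are $\theta\in(1,4/3)$ and $\tau_0>0$ with the following property. If $r\le\rho$, $t\ge0$, $\max\{r,t\}\ge\varepsilon$, $T-\tau_0r^2\le t\le t'<T$ and $|\mu|\le2$, then
\begin{align*}
\varphi(r,t)\le\mu\ &\Longrightarrow\ \varphi(\theta r,t')\le\mu+\eta,\\
\varphi(r,t)\ge\mu\ &\Longrightarrow\ \varphi(r/\theta,t')\ge\mu-\eta .
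\end{align*}
\end{lemma}

\begin{proof}
Choose $\theta$ so that $S$ varies by less than $\eta/2$ on each interval $[r/\theta,\theta r]$. We rescale by $r$ about $T$ and denote the new time by $s\in[-\tau,0)$, where $\tau=(T-t)/r^2$. Put $z=\Theta_r(U^r)-\Theta_r(S^r(1)+\mu)$.

Suppose that $\varphi(r,t)\le\mu$. Let $|x_0|=\theta$ and $\delta=\theta-1$. In $B_\delta(x_0)$ we have $z(\cdot,-\tau)\le0$, $z\le C_1|s|^{-C_1}$ and
\[
z_s-\Delta z\le C_1\ \text{ where }z\le2,\qquad z_s-\Delta z\le C_1z/|s|\ \text{ where }z\ge2 .
\]
For $r\ge\varepsilon$ this follows from Lemma \ref{lem:bound} (i). For $t\ge\varepsilon$ it follows from Lemma \ref{lem:bound} (ii), \eqref{zeq} and convexity. Take $n=2C_1+1$ and $h=(|x-x_0|/\delta)^{2n+2}|s|^{-n}$. Then
\[
h_s-\Delta h=\Big(\frac n{|s|}-\frac C{|x-x_0|^2}\Big)h\ge\frac{2C_1}{|s|}h-C_2 .
\]
Let $\bar z=(C_1+C_2+1)(s+2\tau)+h$. For small $\tau$ we have $\bar z\le2h$ wherever $\bar z\ge2$, and $\bar z>z$ on the parabolic boundary. Hence $z$ cannot touch $\bar z$, and $z(x_0,s)\le C\tau$. This gives the first implication.

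Suppose that $\varphi(r,t)\ge\mu$. In the whole rescaled ball,
\[
z(x,-\tau)\ge-C\tau^{-N}(|x|-\theta^{-1/2})_+ .
\]
This follows from $u\ge0$ if $r\ge\varepsilon$, and from the gradient bound and \eqref{potter} if $t\ge\varepsilon$. Comparison with the heat flow of this concave function gives $z\ge-C\tau^{-N}e^{-c/\tau}$ for $|x|\le1/\theta$. The second implication follows.
\end{proof}

\section{Convergence to the singular solution}
The goal of this section is Proposition \ref{prop:conv}. It plays the role that immediate regularization \cite{FMP} plays for the model nonlinearities. By \eqref{Ueq}, $\varphi$ satisfies
\begin{equation}\label{phieq}
\varphi_t=\varphi_{rr}+\frac\beta r\varphi_r+\zeta\varphi_r^2+\frac\kappa{r^2}\varphi ,
\end{equation}
where $\zeta=\sa(U)$ and
\[
\beta=N-1+2\sa(U)rS',\qquad\kappa=r^2e^S\frac{e^\varphi-1}\varphi+(rS')^2\frac{\sa(U)-\sa(S)}\varphi .
\]
As $r\to0$ with $\varphi$ bounded, $\beta\to N+3-4q$ and $\kappa=A(e^\varphi-1)/\varphi+o(1)$. Hence, for each $L>0$, there is $C_L$ such that
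\begin{equation}\label{coef}
3\le\beta\le C_L,\quad|\zeta|\le C_L,\quad\kappa\ge C_L^{-1}\qquad\text{where }r\le C_L^{-1},\ |\varphi|\le L .
\end{equation}
The same holds in the limit $\sa\equiv a$, $S=S_0$. Below, $I$ is an open interval.

\begin{lemma}\label{lem:hair}
Let $\varphi$ solve an equation \eqref{phieq} in $(0,\varrho)\times I$, with locally bounded coefficients satisfying \eqref{coef}. Assume that each $\varphi(\cdot,t)$ is nontrivial and has finitely many sign changes. Then, uniformly on some subinterval of $I$, either $\varphi\to\infty$ or $\varphi\to-\infty$ as $r\to0$.
\end{lemma}

\begin{proof}
The closed sets $\{t:\pm\varphi(\cdot,t)\ge0\text{ on }(0,1/j)\}$, $j\in\mathbb N$, cover $I$. By Baire's theorem one of them contains an open interval $I_1$. Lemma \ref{lem:linear} (ii) and the strong maximum principle show that $\varphi$ has a strict sign in $(0,r_0]\times I_1$ for small $r_0$.

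Fix $L$, take $r_0\le C_L^{-1}$, and put
\[
\psi=\frac{1-e^{-C_L|\varphi|}}{1-e^{-C_LL}},\qquad\mathcal L=\partial_r^2+\frac\beta r\partial_r .
\]
Where $\psi<1$ we have $\psi_t-\mathcal L\psi\ge c_0\psi/r^2$ for some $c_0\in(0,1)$, and also $-\mathcal Lr^{-1}\ge r^{-3}$. Let $G<1$ satisfy $G_t-\mathcal LG\le c_0G/r^2$ where $G>0$ and $\psi<1$. Then $G$ cannot touch $\psi+\varepsilon/r$ from below, for any $\varepsilon>0$. Consequently $G\le\psi$, provided that this holds initially and at $r=r_0$.

Let $[t_0,t_2]\subset I_1$ and $t_1=t_0+r_0^2<t_2$. We first take $G=\mu(r^2+8(t-t_0)-r_0^2/4)$ with $\mu>0$ small. This shows that $\psi$ has a positive infimum on $(0,r_0]\times[t_1,t_2]$. Next we take
\[
G=\frac h{1+h},\qquad h=\mu\Big(1+\frac{t-t_1}{r^2}\Big)^\delta .
\]
Since $|G_t|+|G_r|/r+|G_{rr}|\le C\delta G/r^2$, this is admissible for small $\delta,\mu>0$. As $r\to0$, $G\to1$ locally uniformly in $(t_1,t_2]$. Since $r_0$ is arbitrarily small, $\liminf_{r\to0}|\varphi|\ge L$ locally uniformly in $I_1$. Finally, $L$ is arbitrary.
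\end{proof}

In the rest of this section, $U_n$ are rescalings by $\lambda_n$ of solutions of \eqref{heat}, where either $\lambda_n\equiv1$ or $\lambda_n\to0$. Accordingly we set $S_\infty=S$ or $S_\infty=S_0$. We assume that the $U_n$ are defined in $B_\varrho\times I$, with $\varrho\le\rho$ in the first case, and that
\begin{equation}\label{upper}
r^2e^{U_n}\le C_0\qquad\text{in }B_\varrho\times I .
\end{equation}

\begin{lemma}\label{lem:bubble}
Let $r_0\in(0,\varrho)$. Suppose that, for each $\delta>0$, we have $r^2e^{U_n}<1$ on $[\delta,r_0]\times I$ for large $n$. Then $U_n(0,\cdot)$ is bounded above on compact subsets of $I$, uniformly in $n$.
\end{lemma}

\begin{proof}
We may decrease $r_0$, so let $r_0\le d_0$. Let $I'\subset I$ be a compact interval. We claim that $r^2e^{U_n}<1$ on $(0,r_0]\times I'$ for large $n$.

Let $R_n(t)$ be the largest $r\le r_0$ with $r^2e^{U_n(r,t)}\ge1$, and let $R_n(t)=0$ if there is none. Then $\delta_n:=\sup_IR_n\to0$. Suppose that $R_n(t_n)>0$ with $t_n\in I'$ along a subsequence. We use a doubling argument as in \cite{PQS}. If $R_n(t)>2R_n(t_n)$ for some $t$ with $|t-t_n|\le R_n(t_n)^2/\delta_n$, we replace $t_n$ by $t$. This process stops, after moving $t_n$ by at most $2\delta_n$. We then rescale by $2R_n(t_n)$ about $t_n$. The new functions, again called $U_n$, satisfy for $|t|\le1/(4\delta_n)$, on balls exhausting $\R^N$,
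\begin{equation}\label{bub}
r^2e^{U_n}\le C_0,\qquad r^2e^{U_n}\le1\ \text{ for }r\ge1,\qquad e^{U_n(1/2,0)}=4 .
\end{equation}
Let $z_n$ be the corresponding solutions of \eqref{zeq}.

\emph{The case $a=0$.} Fix a large $K$ and consider the annulus $1/4\le r\le K$. For large $n$ we have $z_n\le C_1$, with $C_1>0$ independent of $K$, and $z_n\le1-2\log K$ at $r=K$. The source in \eqref{zeq} is at most $2C_0/r^2$, and at most $2/r^2$ for $r\ge1$. The function
\[
h=1-\log(Kr)+\frac{C_1+\log K}{4r}
\]
dominates $z_n$ on the lateral boundary, and $-\Delta h$ dominates the source. Since the time intervals exhaust $\R$, we obtain
\[
\log4=\lim z_n(1/2,0)\le h(1/2)=1+\log2+\tfrac12C_1-\tfrac12\log K .
\]
This is false for large $K$.

\emph{The case $a>0$.} A subsequence of $1+az_n$ converges to a solution $Y\ge0$, $Y\not\equiv0$, of
\[
Y_t=\Delta Y+aY^p\quad\text{in }(\R^N\setminus\{0\})\times\R,\qquad p=1+1/a .
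\]
By \eqref{bub}, $Y\le Cr^{-2a}$, and $Y\le r^{-2a}$ for $r\ge1$. Both $r^{3-N}$ and $r^{-a}$ are strict supersolutions for $-\Delta-a/r^2$. Since $Y$ is defined for all negative times, comparison gives $Y\le r^{3-N}+(Kr)^{-a}$ for $1\le r\le K$. We let $K\to\infty$ and use interior estimates to get
\[
Y+r|\nabla Y|+r^2(|D^2Y|+|Y_t|)\le C\min\{r^{-2a},r^{3-N}\}.
\]
As $N>4a+4$ and $N>6$, the functions $Y$, $x\cdot\nabla Y$ and $Y_t$ are bounded in $L^2(\R^N)$, and we may integrate by parts:
\begin{align*}
\int YY_t&=-\int|\nabla Y|^2+a\int Y^{p+1},\\
\int(x\cdot\nabla Y)Y_t&=\frac{N-2}2\int|\nabla Y|^2-\frac{Na}{p+1}\int Y^{p+1}.
\end{align*}
Since $p>\frac{N+2}{N-2}$, these identities give $\int|\nabla Y|^2+\int Y^{p+1}\le C\|Y_t\|_{L^2}$. Thus $J=\int(\frac12|\nabla Y|^2-\frac a{p+1}Y^{p+1})$ satisfies $J'=-\|Y_t\|_{L^2}^2\le-cJ^2$ on all of $\R$. This forces $J\equiv0$, then $Y_t\equiv0$, and then $Y\equiv0$, a contradiction. The claim is proved.

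The function $\Phi=e^{-U_n}$ solves $\Phi_t-\Delta\Phi+1+(1+\sa)|\nabla\Phi|^2/\Phi=0$, and $1+\sa\le q+1/4$ where $\Phi\le r_0^2$. Since $2-N+2q<0$, the function $(r^2+t-t_0)/2$ is a strict subsolution. If $[t_0,t_0+r_0^2]\subset I'$, it lies below $\Phi$ on the parabolic boundary of $B_{r_0}\times(t_0,t_0+r_0^2)$, by the claim. Hence $\Phi(0,t_0+r_0^2)\ge r_0^2/2$. The lemma follows by taking $r_0$ small.
\end{proof}

\begin{proposition}\label{prop:conv}
Assume \eqref{upper}. Suppose that $U_n(\cdot,t)-S_n$ has at most $m$ sign changes in $(0,\varrho)$ for all $n$ and $t\in I$, where $S_n\to S_\infty$ locally uniformly. Then either $U_n\to S_\infty$ locally uniformly in $(0,\varrho)\times I$, or a subsequence of $U_n(0,\cdot)$ is bounded above on some subinterval of $I$.
\end{proposition}

\begin{proof}
Suppose that the first alternative fails.

Assume first that the $U_n$ are locally bounded below, as is always the case when $\lambda_n\equiv1$. Then a subsequence converges to some $U\not\equiv S_\infty$. Lemma \ref{lem:hair} applies to $U-S_\infty$ on a subinterval, and \eqref{upper} excludes the limit $+\infty$. Hence $r^2e^U\le1/2$ on some set $(0,r_0]\times I'$, and Lemma \ref{lem:bubble} gives the second alternative.

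Otherwise $\lambda_n\to0$ and, along a subsequence, $U_n\to-\infty$ at points converging to an interior point $(\bar r,\bar t)$. If $a>0$, the limit of $1+az_n$ is nonnegative, supercaloric, and zero at $(\bar r,\bar t)$. It therefore vanishes for $t<\bar t$. If $a=0$, then on compact annuli $z_n\le C$ and the sources are bounded. Harnack's inequality for $C-z_n$ gives $z_n\to-\infty$ locally uniformly for $t>\bar t$. In both cases $U_n\to-\infty$ locally uniformly in $(0,\varrho)\times I'$ for some subinterval $I'$, and Lemma \ref{lem:bubble} applies again.
\end{proof}

\section{Intersection results}
\subsection{Collapse of intersections}
Let $m\ge3$ be odd. Take $r_*<\rho/2$ small, so that $M=V(3r_*/2)$ is large. By Lemma \ref{lem:bound} (i), a solution with $u(\cdot,0)\ge M$ in $B_{2\rho}$ blows up at a time $T$ which tends to $0$ as $M\to\infty$. By comparison with the heat equation in $B_{2\rho}$, we can fix $r_*$ so that each such solution has $T\le1$ and
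\begin{equation}\label{outer}
u(\rho,t)\ge M/2\ge V(\rho)+1\qquad\text{for }0\le t<T.
\end{equation}

Consider the simplex and the polynomials
\[
\Sigma=\{\sigma\in\R^m:0\le\sigma_1\le\dots\le\sigma_m=r_*\},\qquad Q_\sigma(r)=\prod_{j=1}^m(r^2-\sigma_j^2).
\]
On $[0,2r_*]$ we have $|Q_\sigma'|\le Cr$, and $v_\alpha'\le-cr$ for large $\alpha$. Hence we can fix $\varepsilon_0>0$ such that, for all $\sigma$ and all large $\alpha$, the function $v_\alpha+\varepsilon_0Q_\sigma$ decreases on $[0,2r_*]$, exceeds $M$ at $5r_*/4$, and is less than $M$ at $2r_*$. Let $u_{\alpha,\sigma}$ be the solution whose continuous initial datum equals $\max\{v_\alpha+\varepsilon_0Q_\sigma,M\}$ on $[0,2r_*]$, equals $M$ on $[2r_*,2\rho]$, and is affine on $[2\rho,R]$ with value $b$ at $R$.

The function $w_\sigma=u_{\alpha,\sigma}-v_\alpha$ is positive at $r=\rho$ by \eqref{outer}. Its initial zeros in $[0,\rho]$ are exactly the $\sigma_j$.

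\begin{proposition}\label{prop:brouwer}
For each large $\alpha$ there are $\sigma\in\Sigma$ and $t_\alpha\in[c,1]$ such that $w_\sigma(\cdot,t)$ has exactly $m$ zeros in $[0,\rho]$ for $0\le t<t_\alpha$, all of them simple, and these zeros tend to $0$ as $t\uparrow t_\alpha$. Moreover $u_{\alpha,\sigma}(0,t_\alpha)=\alpha$. The constant $c>0$ does not depend on $\alpha$.
\end{proposition}

\begin{proof}
For $\sigma$ in the relative interior of $\Sigma$, let $[0,\tau(\sigma))$ be the maximal interval on which $w_\sigma$ has exactly $m$ zeros, all simple. Let $Z(\sigma,t)\in\R^m$ be the ordered vector of these zeros. Since $m$ is odd, $w_\sigma(0,t)<0$ on this interval. Thus $u_{\alpha,\sigma}\le\alpha$ there, and the solution continues beyond $\tau(\sigma)$. For $\sigma\in\partial\Sigma$ put $\tau(\sigma)=0$ and $Z(\sigma,0)=\sigma$. In both cases Lemma \ref{lem:linear} (i) shows that $w_\sigma$ has fewer than $m$ zeros for $t>\tau(\sigma)$.

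The function $\tau$ is lower semicontinuous, because simple zeros persist under perturbation. It is also upper semicontinuous. Indeed, at some times $t>\tau(\sigma)$ arbitrarily close to $\tau(\sigma)$ there are fewer than $m$ zeros, all simple, and this property persists as well.

Next we show that $Z$ extends continuously to $\{0\le t\le\tau(\sigma)\}$. Fix $\sigma$, and let $r\in(0,\rho)$ differ from the finitely many zeros of $w_\sigma(\cdot,\tau(\sigma))$. Then $w_{\sigma'}(r,t)\ne0$ for $(\sigma',t)$ near $(\sigma,\tau(\sigma))$. Hence the number of components of $Z(\sigma',t)$ below $r$ does not depend on $t$ there. It does not depend on $\sigma'$ either. This is seen at a fixed time slightly before $\tau(\sigma)$, or at $t=0$ if $\sigma\in\partial\Sigma$. Since such $r$ are dense, each component of $Z$ has a limit at $(\sigma,\tau(\sigma))$.

Thus $Z^*(\sigma)=Z(\sigma,\tau(\sigma))$ is continuous on $\Sigma$, and it is the identity on $\partial\Sigma$. Its components cannot be all positive and distinct. If they were, $w_\sigma$ would have $m$ sign changes at the time $\tau(\sigma)$, and hence also slightly later. If $Z^*$ never vanished, then $r_*Z^*/Z^*_m$ would be a retraction of $\Sigma$ onto $\partial\Sigma$. By Brouwer's theorem, $Z^*(\sigma)=0$ for some $\sigma$, which must be interior. We set $t_\alpha=\tau(\sigma)$. By continuity, $w_\sigma(0,t_\alpha)=0$.

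It remains to bound $t_\alpha$ from below. Since $\Sigma$ is compact, there is $\eta>0$ such that, for all large $\alpha$, we have $|\varphi(r,0)|\ge2\eta$ at some $r\in[r_*/2,3r_*/4]$. Suppose that $t_\alpha\le\tau_0r^2$, with $\tau_0$ from Lemma \ref{lem:local}. By that lemma with $T=t_\alpha$, and since $v_\alpha\to V$, the function $w_\sigma$ has no zero during $[0,t_\alpha)$ at one of the radii $\theta r$, $r/\theta$. This is impossible, since the last zero travels from $r_*$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
Take $\alpha_n\to\infty$, and let $u_n$ and $T_n$ be the solutions and times of Proposition \ref{prop:brouwer}. By Lemma \ref{lem:bound} we may assume that $T_n\to T>0$ and that $u_n\to u$ locally uniformly in $(0,R]\times(0,T)$.

We apply Proposition \ref{prop:conv} with $\lambda_n\equiv1$ and $S_n=-\log F(v_{\alpha_n})$. Its first alternative is excluded by \eqref{outer}. Hence every interval in $(0,T)$ contains a subinterval on which a subsequence of $u_n$ is bounded, and the same is true starting from any subsequence. On such a subinterval $u$ is a classical solution. By Lemma \ref{lem:linear} (i), it contains a time at which all zeros of $u-V$ in $(0,\rho]$ are simple. We call such a time regular. At a regular time there are exactly $m$ zeros, since $u_n-v_{\alpha_n}\to u-V$ in $C^1_{\rm loc}(0,\rho]$ and these functions are negative in a fixed neighbourhood of $0$.

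Fix a regular time $t_0$ and the corresponding subsequence. Let $T'$ be the maximal existence time of the solution starting from $u(t_0)$ at $t_0$. Continuous dependence and $u_n(0,T_n)=\alpha_n$ show that $T'\le T$ and that this solution equals $u$ on $[t_0,T')$.

Suppose that $T'<T$. Choose a further subsequence and a regular time $t_1\in(T',T)$. Fix $\alpha$ so large that $u(t_i)-v_\alpha$ has exactly $m$ zeros in $[0,\rho]$, all simple, for $i=0,1$. The same then holds for $u_n(t_i)-v_\alpha$ when $n$ is large. However, $u_n(0,t_0)<\alpha$, while $u_n(0,t)>\alpha$ for some $t\in(t_0,T')$. So $u_n-v_\alpha$ vanishes at the origin at an intermediate time, and its number of zeros drops. This contradiction gives $T'=T$.

The regular times are dense in $(t_0,T)$. Therefore the number of zeros of $u-V$ never drops, and there are $m$ simple zeros for all $t\in[t_0,T)$.

Finally, suppose that $r_m\ge2\delta>0$ on $[t_0,T)$, and let $r<\delta$. We claim that $\varphi(r,t)\to0$ as $t\to T$. If not, there is $\eta\in(0,1)$ with $|\varphi(r,t)|\ge3\eta$ at times $t$ arbitrarily close to $T$. Fix such a time close to $T$. Lemma \ref{lem:local} shows that, for large $n$, the function $u_n-v_{\alpha_n}$ has no zero during $[t,T_n)$ at one of the radii $\theta r$, $r/\theta$. But its last zero is close to $r_m(t)\ge2\delta$ at the time $t$, and then tends to $0$. This proves the claim.

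By the claim and the monotonicity in $r$, the solution $u$ is bounded for $r\ge\delta/2$. It extends to $t=T$ there, and $u(\cdot,T)=V$ on $(\delta/2,\delta)$. Lemma \ref{lem:linear} (ii) gives $u(\rho,T)=V(\rho)$, contrary to \eqref{outer}. A translation of time by $t_0$ completes the proof.
\end{proof}

\subsection{Intersections with regular steady states}

\begin{lemma}\label{lem:zero}
Let $u$ be an unbounded solution with maximal existence time $T\le\infty$. There are $t_0<T$, $m$ and $\alpha_0$ such that $u(0,\cdot)$ increases on $[t_0,T)$, and such that $u(t)-V$ and $u(t)-v_\alpha$ have at most $m$ sign changes in $(0,R)$ for $t\ge t_0$ and $\alpha\ge\alpha_0$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:linear} (i), applied to $u_t$, shows that $u_t(0,t)\ne0$ for all late times. Choose a late time $t_0$ at which $u-V$ has only simple zeros in $(0,R]$, say $m$ of them. Then $u(t_0)-v_\alpha$ has at most $m$ zeros for large $\alpha$. We conclude by Lemma \ref{lem:linear} (i).
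\end{proof}

The next lemma is a quantitative form of the intersection result \cite[Lemma 4.2]{Ku}.

\begin{lemma}\label{lem:osc}
Assume \eqref{F1} with $k<2$ and $\gamma>0$. For each $m$ there is $K$ with the following property. Let $\mu>0$ be small, $\alpha=\su(\mu)$ and $L=|\log\mu|^{k/2}$. Then there are $m+2$ points in $[\mu,\mu e^{KL}]$ at which $\varphi_\alpha=-\log F(v_\alpha)-S$ has alternating signs and modulus at least $e^{-KL}$.
\end{lemma}

\begin{proof}
In the variable $s=\log r$, equation \eqref{phieq} for $\varphi=\varphi_\alpha$ reads
\begin{equation}\label{ode}
\varphi_{ss}+(\beta-1+\zeta\varphi_s)\varphi_s+\kappa\varphi=0 .
\end{equation}
When $r$ and $X=|\varphi|+|\varphi_s|$ are small, the coefficients are close to the positive constants $N+2-4q$ and $A$. In that regime $X$ decays exponentially in $s$.

As $\mu\to0$, the rescaling of $v_\alpha$ by $\mu$ converges to the regular radial solution of $-\Delta z=g(z)$ with $z(0)=0$. This is the supercritical Lane--Emden or the Gelfand equation, and for this solution $0<X\to0$ as $r\to\infty$ by \cite{JL}. Hence there are positive constants $K_0,r_0,c,C$ such that, for small $\mu$,
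\begin{equation}\label{twoside}
c(\mu/r)^C\le X\le C(\mu/r)^c\qquad\text{for }K_0\mu\le r\le r_0 .
\end{equation}
The lower bound follows from Gronwall's inequality.

The function $\psi=r^{(N-2)/2}(v_\alpha-V)$ solves $\psi_{ss}+(r^2W-H)\psi=0$, where
\[
r^2W=r^2\frac{f(v_\alpha)-f(V)}{v_\alpha-V}=r^2f'(V)+O(|\varphi_\alpha|).
\]
Fix $K_1>1$. Since $k<2$, we have $\mu e^{K_1L}\to0$. By \eqref{second} and \eqref{twoside}, $r^2W-H\ge c_1L^{-2}$ on $[\mu e^L,\mu e^{K_1L}]$ for small $\mu$, with $c_1>0$ independent of $K_1$. If $K_1$ is large, Sturm's comparison theorem gives $m+2$ consecutive nodal intervals in this range. At their endpoints $|\varphi_s|\ge ce^{-CK_1L}$. Since \eqref{ode} has bounded coefficients, the maximum of $|\varphi|$ on each of them is at least a fixed multiple of this number.
\end{proof}

\section{Blow-up rates}
For a blow-up solution we write
\[
\ell=\sqrt{T-t},\qquad\lambda=F(u(0,t))^{1/2}=\ell e^{-E/2},\qquad s=-\log(T-t),\qquad y=r/\ell .
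\]

\subsection{The lower bound}
Let $u$ be the solution of Theorem \ref{thm:collapse}. The function $w=u-V$ solves $w_t=\Delta w+Ww$ in $B_\rho\setminus\{0\}$, where $W=(f(u)-f(V))/(u-V)\ge0$. Put
\[
D_0=\{r<r_1(t)\},\qquad D_j=\{r_j(t)<r<r_{j+1}(t)\}\quad(1\le j<m),\qquad P=\ell^2/r_1^2 .
\]
Outside $D_0$ both $u$ and $V$ are at most $V(r_1)$. By convexity,
\begin{equation}\label{pot}
W\le f'(V)\le C/r^2\ \text{ in }D_0,\qquad\ell^2W\le CP\ \text{ in }B_\rho\setminus D_0 .
\end{equation}
Let $\omega(r)=\sup_{0<r'\le r}(r'^2f'(V(r'))-H)_+$. Then $\omega(r)\to0$ as $r\to0$. We consider the hypothesis
\begin{equation}\label{hyp}
V\text{ is locally stable},\qquad\text{or}\qquad\omega(2\ell)(E(t)+6)^2\le1 .
\end{equation}

\begin{lemma}\label{lem:hardy}
There are $c,C>0$, independent of $m$, with the following property. If $t$ is close to $T$ and \eqref{hyp} holds, then every radial $\xi\in H^1_0(D_0)$ satisfies
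\[
\ell^2\int(|\nabla\xi|^2-W\xi^2)\ge\int\Big(cP+\frac cy-C\Big)\xi^2 .
\]
\end{lemma}

\begin{proof}
We first find $h>0$ on $(0,2\ell)$ such that $-\Delta h\ge Wh$ in $D_0\cap B_{2\ell}\setminus\{0\}$ and
\[
\vartheta:=r\big(\log(r^{(N-2)/2}h)\big)'\ge-1/4 .
\]
Assume the second alternative in \eqref{hyp}. We take the supersolution that underlies the logarithmic Hardy inequality:
\[
h=r^{-\frac{N-2}2}\Big(\log\frac{2e^2\ell}r\Big)^{1/2},\qquad-\Delta h=\Big(H+\frac1{4\log^2(2e^2\ell/r)}\Big)\frac h{r^2}.
\]
It has $\vartheta\ge-1/4$. For $\lambda\le r\le2\ell$ the last bracket is at least $H+(E+6)^{-2}\ge r^2f'(V)$. For $r\le\lambda$ we have $U\le S-1$. By convexity and \eqref{zeq}, $r^2W$ is then at most $o(1)$ plus the slope of $g$ between $\Theta(\log A-1)$ and $\Theta(\log A)$. This slope is less than $g'(\Theta(\log A))=qA\le H$. So $h$ has the required properties.

If $q<\qJL$, the second alternative always holds near $T$. It remains to treat a locally stable $V$ with $q=\qJL$. By stability, $-\Delta h=f'(V)h$ has a radial solution which is positive near $0$. It satisfies $r\vartheta'=-\vartheta^2+o(1)$ as $r\to0$. If $\vartheta(r)<-1/4$ at a sufficiently small $r$, then $\vartheta$ would reach $-\infty$ before $e^8r$. This is impossible, so $h$ is again as required.

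Let $r_0=\min\{r_1,2\ell\}$ and $\varpi=r^{N-1}h^2$. Since $r^{-1/2}\varpi$ is nondecreasing, $\int_0^r\varpi(r')\,dr'/r'\le2\varpi(r)$. For $\psi\in C^1_c(0,r_0)$, integration by parts and the Cauchy--Schwarz inequality give
\[
\int_0^{r_0}\frac{\varpi\psi^2}r\,dr\le4\int_0^{r_0}\varpi|\psi\psi'|\,dr,\qquad\text{so}\qquad\int_0^{r_0}\frac{\varpi\psi^2}r\,dr\le16r_0\int_0^{r_0}\varpi\psi'^2\,dr .
\]
For $\xi=h\psi$ we have $\int(|\nabla\xi|^2-W\xi^2)\ge\int h^2|\nabla\psi|^2$. By density,
\[
\int(|\nabla\xi|^2-W\xi^2)\ge\frac1{16r_0}\int\frac{\xi^2}r\qquad\text{for radial }\xi\in H^1_0(B_{r_0}).
\]
If $r_1\le2\ell$, this proves the lemma. If $r_1>2\ell$, then $P<1$. We use a radial partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ in $B_\ell$, $\chi_1=0$ outside $B_{2\ell}$ and $|\nabla\chi_i|\le C/\ell$. We apply the last inequality to $\chi_1\xi$, and use $W\le C/\ell^2$ for $\chi_2\xi$.
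\end{proof}

\begin{proposition}\label{prop:lower}
For every $\Lambda\ge1$ there is an odd $m$ for which the following is impossible: both \eqref{hyp} and $E(t)\le\Lambda s$ hold for all $t$ close to $T$.
\end{proposition}

\begin{proof}
Suppose that both hold. In Step 1 the constants $c,C$ are independent of $m$ and $\Lambda$, and $s\ge s_0$, where $s_0$ is large and may depend on $u$.

\emph{Step 1: one nodal domain is negligible.} Let $\Psi=\exp(-\sqrt{1+y^2})$ and
\[
\xi=w\Psi,\qquad\cN(s)=\|\xi\|_{L^2(B_\rho)},\qquad\cN_j(s)=\|\xi\|_{L^2(D_j)} .
\]
In $B_\lambda$ we have $V-u\ge V-\su(r)\ge cr^2$. Also $\lambda^2\ge e^{-(1+\Lambda)s}$ and $u\le\su(\lambda)\le\lambda^{-C}$. Therefore
\begin{equation}\label{size}
e^{-C\Lambda s}\le\cN_0\le\cN\le e^{C\Lambda s}.
\end{equation}
We have $|\nabla\Psi|\le\Psi/\ell$ and, at fixed $r$, $\partial_s\Psi\le(1-y)\Psi/2$. Since $w=0$ on $\partial D_j$,
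\begin{equation}\label{energy}
\frac12\frac d{ds}\cN_j^2\le-\ell^2\int_{D_j}(|\nabla\xi|^2-W\xi^2)+\int_{D_j}\Big(2-\frac y2\Big)\xi^2 .
\end{equation}
The origin contributes nothing, because $r^{N-1}VV'\to0$. The same inequality holds for $\{r_m<r<\rho\}$ up to a boundary term at $r=\rho$. By Lemma \ref{lem:bound} and \eqref{size}, that term is at most $e^{Cs-2\rho/\ell}\le\cN^2$.

We now use \eqref{pot}, Lemma \ref{lem:hardy}, Poincar\'e's inequality on annuli, and the bound $1/y\le1+P$ outside $D_0$. They give
\begin{align}
(\log\cN_0)'&\le C-cP,\label{N0}\\
(\log\cN_j)'&\le C(1+P)-c\Big(\frac{\ell^2}{(r_{j+1}-r_j)^2}+\frac{r_j}\ell\Big)\qquad(1\le j<m),\label{Nj}\\
(\log\cN)'&\le C(1+P)-c\,\cN^{-2}\int_{B_\rho}(y+y^{-1})\xi^2 .\label{Nall}
\end{align}
By \eqref{size} and \eqref{N0}, $\int_{s_0}^sP\le C\Lambda s$.

The sum over $j$ of the last bracket in \eqref{Nj} is at least $cm^{3/2}$. This is clear if $r_{(m+1)/2}\ge\sqrt m\,\ell$. Otherwise the first $(m-1)/2$ widths add up to less than $\sqrt m\,\ell$, and Jensen's inequality gives the lower bound $cm^2$. Summing and integrating \eqref{Nj}, we get $\min_{j\ge1}\log\cN_j\le(C\Lambda-c\sqrt m)s$ for large $s$. In view of \eqref{size}, we can fix $m$, depending on $\Lambda$, so that
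\begin{equation}\label{tiny}
\min_{1\le j<m}\cN_j(s)\le e^{-s}\cN(s)\qquad\text{for large }s .
\end{equation}
From now on the constants may depend on $u$.

\emph{Step 2: a nontrivial limit.} With $C$ as in \eqref{Nall}, let
\[
\Xi(s)=-\log\cN(s)+(C+1)\int_{s_0}^s(1+P).
\]
Then $\Xi'\ge1+P+c\,\cN^{-2}\int(y+y^{-1})\xi^2$, and $\Xi(s)=O(s)$. We apply the weak type estimate for the Hardy--Littlewood maximal function to $\Xi'\chi_{[s_0,4n]}$. It gives $s_n\in[n,2n]$ with $|\Xi(s)-\Xi(s_n)|\le C|s-s_n|$ for $s_0\le s\le4n$. Since $\Xi=O(s)$, such a bound holds for $s\ge4n$ too. Hence, for all $s\ge s_0$,
\begin{equation}\label{double}
\Big|\log\frac{\cN(s)}{\cN(s_n)}\Big|+\Big|\int_{s_n}^s\Big(P+\cN^{-2}\int(y+y^{-1})\xi^2\Big)\Big|\le C|s-s_n| .
\end{equation}
Put $\ell_n=e^{-s_n/2}$ and, for $t<0$,
\[
w_n(x,t)=\frac{\ell_n^{N/2}}{\cN(s_n)}\,w(\ell_nx,T+\ell_n^2t),\qquad r_j^n(t)=\frac{r_j(T+\ell_n^2t)}{\ell_n}.
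\]
By \eqref{double}, $w_n$ is locally bounded in $L^2$. By Lemma \ref{lem:bound}, the rescaled potentials satisfy $0\le W_n\le C(r^{-2}+|t|^{-1})$. Thus $w_n$ and $\nabla w_n$ are locally bounded in a H\"older space on $\{r>0,\ t<0\}$. Along a subsequence, $w_n\to w_\infty$ locally uniformly and $W_n\to W_\infty$ locally weakly-$*$, and
\begin{equation}\label{limit}
\partial_tw_\infty=\Delta w_\infty+W_\infty w_\infty .
\end{equation}
The term with $y+y^{-1}$ in \eqref{double} prevents the mass of $\xi^2/\cN^2$ from escaping to $y=0$ or $y=\infty$. Hence $w_\infty$ does not vanish identically on any time interval. In other words, the set $\mathcal T=\{t<0:w_\infty(\cdot,t)\not\equiv0\}$ is dense in $(-\infty,0)$.

\emph{Step 3: the negligible domain escapes to infinity.} Let $j$ be an index which realizes \eqref{tiny} at $s_n-\sqrt{s_n}$. We may assume that it does not depend on $n$. By \eqref{Nj} and \eqref{double}, $\cN_j(s)/\cN(s_n)\to0$ uniformly for $|s-s_n|\le\sqrt{s_n}$.

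It follows that $\partial_rw_n\to0$ on the curves $r^n_j$ and $r^n_{j+1}$, uniformly on compact subsets of $\{r>0,\ t<0\}$. Indeed, by the H\"older bound for $\nabla w_n$, a slope bounded away from zero would give the nodal domain between these curves a definite $L^2$ norm. The functions
\[
w_n\chi_{\{r<r_j^n\}},\qquad w_n\chi_{\{r>r_{j+1}^n\}}
\]
are locally equicontinuous. They solve the equation of $w_n$ up to sources carried by these curves, with densities $\pm\partial_rw_n$. Therefore they subconverge to solutions $w^{\rm in}$ and $w^{\rm out}$ of \eqref{limit}, and $w_\infty=w^{\rm in}+w^{\rm out}$.

By \eqref{double} and Fatou's lemma, $\limsup_nr_1^n(t)>0$ for almost every $t$. At such a time $w^{\rm out}$ vanishes near $r=0$, and hence for all $r$, by Lemma \ref{lem:linear} (ii). Thus $w_\infty=w^{\rm in}$. If $r_j^n(t)$ had a bounded subsequence, then $w_\infty(\cdot,t)$ would vanish for large $r$, and hence identically. We conclude that
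\begin{equation}\label{escape}
r_m^n(t)\ge r_j^n(t)\to\infty\qquad\text{for every }t\in\mathcal T.
\end{equation}

\emph{Step 4: backward uniqueness.} We combine \eqref{escape} with $\liminf_{t\to T}r_m=0$. For every $r>0$ and $t\in\mathcal T$ this gives
\begin{equation}\label{cross}
w_n(r,\cdot)\text{ has a zero in }(t,0)\text{ for all large }n .
\end{equation}
Take $\theta,\tau_0$ from Lemma \ref{lem:local} with $\eta=1/2$, and fix $t'\in\mathcal T$ with $|t'|<\min\{\tau_0,1\}$. Write $\varphi_n$ for $\varphi$ in the rescaled variables. We have $\varphi_n(1,t')<2$ for large $n$, since otherwise the second implication of Lemma \ref{lem:local} would contradict \eqref{cross} at $r=1/\theta$. The first implication then gives $\varphi_n(\theta,\cdot)\le3$ on $[t',0)$. By the monotonicity in $r$,
\[
0\le W_n\le C\qquad\text{for }r\ge2,\quad t'\le t<0 .
\]
Thus $e^{-Ct}|w_n|$ is subcaloric in this region. Let $|x|\ge3$, $t\in[t'/2,0)$, and let $n$ be large. Testing with the backward heat kernel times a cutoff function in $B_1(x)$, we find
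\[
|w_n(x,t)|\le C\|w_n(t')\|_{L^2(B_1(x))}+C\int_{t'}^te^{-c/(t-\tau)}\|w_n(\tau)\|_{L^2(B_1(x))}\,d\tau .
\]
By \eqref{double}, $\|w_n(\tau)\|_{L^2(B_1(x))}\le C|\tau|^{-C}\exp((|x|+1)/\sqrt{|\tau|})$. Since $t-\tau\le|\tau|$, it follows that $|w_n(x,t)|\le Ce^{C|x|^2}$.

Consequently the $w_n$ are locally equicontinuous up to $t=0$ in $\{r\ge4\}$. By \eqref{cross}, $w_\infty(\cdot,0)=0$ there. Lemma \ref{lem:linear} (iii) and (ii) now give $w_\infty\equiv0$ for $t'/2<t<0$. This contradicts the density of $\mathcal T$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Assume \eqref{F1} with $k<2$ and $\gamma>0$. Then every blow-up solution satisfies $E(t)=O(s^{k/2})$ as $t\to T$.
\end{proposition}

\begin{proof}
Let $m$ be as in Lemma \ref{lem:zero}, and write $\ell=\ell(t)$, $\lambda=\lambda(t)$. We claim that there is $\Gamma\ge4$ with the following property. If $t$ is close to $T$, $\Gamma^2\lambda\le r\le\Gamma^{-2}\ell$ and $\ell^2/4\le t'-t\le3\ell^2/4$, then $|\varphi(r,t')|\le1$ and
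\begin{equation}\label{half}
|\varphi(r,t')|\le\tfrac12\sup\big\{|\varphi(r'',t'')|:r/\Gamma\le r''\le\Gamma r,\ |t''-t'|\le\Gamma^2r^2\big\}.
\end{equation}
Suppose that this fails along sequences $\Gamma_n\to\infty$, $t_n\to T$, $r_n$, $t_n'$. We rescale by $r_n$ about $t_n'$. Lemma \ref{lem:bound} gives \eqref{upper} on every bounded cylinder. Since $u(0,\cdot)$ increases, $U_n(0,\cdot)\ge4\log\Gamma_n\to\infty$ there. By Proposition \ref{prop:conv}, $\varphi_n\to0$ locally uniformly in $(0,\infty)\times\R$, and hence so does $\partial_r\varphi_n$.

It is therefore \eqref{half} that fails. Then $\varphi_n/|\varphi_n(1,0)|$ subconverges to a bounded nontrivial solution of \eqref{phieq} with $\beta=N+3-4q$, $\zeta=0$ and $\kappa=A$. This limit has at most $m$ sign changes at each time, which contradicts Lemma \ref{lem:hair}. The claim is proved.

Take $t'=t+\ell^2/2$ and $\Gamma^{j+2}\lambda\le r\le\Gamma^{-j-2}\ell$. We can iterate \eqref{half} $j$ times, because the total shift in time is at most $2\Gamma^{-4}\ell^2\le\ell^2/4$. This gives $|\varphi(r,t')|\le2^{-j}$. Put $\mu=\lambda e^{E/6}$, where $E=E(t)$. If $E$ is large, we have shown that
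\begin{equation}\label{neck}
|\varphi(r,t')|\le e^{-cE}\qquad\text{for }\mu\le r\le\mu e^{E/6}.
\end{equation}

Since $\mu\le\ell\to0$, Lemma \ref{lem:osc} applies with $\alpha=\su(\mu)$ and $L=|\log\mu|^{k/2}$. Suppose that $E>(6+1/c)KL$. Then the $m+2$ points of that lemma lie in the range of \eqref{neck}, and $|\varphi(\cdot,t')|<|\varphi_\alpha|$ at each of them. Hence $u(t')-v_\alpha$ has at least $m+1$ sign changes, contrary to Lemma \ref{lem:zero}. Thus $E\le CL\le C(s+E)^{k/2}$. As $k<2$, the proposition follows.
\end{proof}

\subsection{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
If $V$ is locally stable, then \eqref{hyp} always holds, and (i) follows from Proposition \ref{prop:lower}.

For (ii), take the solution given by that proposition for $\Lambda=1$. By \eqref{second}, $\omega(2\ell)\le Cs^{-k}$. If $E=o(s^{k/2})$, then \eqref{hyp} and $E\le s$ both hold near $T$, which is impossible.

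Part (iii) is Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $q>\qJL$, then $V$ is not locally stable, and \cite[Theorems 1.1 and 1.2]{FK} exclude both kinds of solution. So let $q\le\qJL$.

(i) Take the solution given by Proposition \ref{prop:lower} for $\Lambda=1$. If $E$ were bounded, then \eqref{hyp} and $E\le s$ would hold near $T$, because $\omega(2\ell)\to0$. Hence this solution is of type II.

(ii) Let $u$ be global and unbounded. By Lemma \ref{lem:zero}, $u(0,t)\to\infty$. Lemma \ref{lem:bound} and Proposition \ref{prop:conv}, applied to time translates of $u$, give $u(t)\to V$ locally uniformly in $(0,\rho)$. By Lemma \ref{lem:zero} again, $V-v_\alpha$ has at most $m$ sign changes in $(0,\rho)$ for all large $\alpha$.

Suppose that $V$ is not locally stable. Test functions which vanish near $0$ are dense in $H^1_0$. So there are $m+1$ disjoint closed annuli in $B_\rho\setminus\{0\}$ on which $-\Delta-f'(V)$ has a negative first Dirichlet eigenvalue. On these annuli $V-v_\alpha\not\equiv0$ solves a linear equation whose potential converges uniformly to $f'(V)$. For large $\alpha$ it must change sign in each of them, a contradiction.

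Conversely, let $V$ be stable in $B_R$, with $R$ so small that $b=V(R)>0$ and $f$ is increasing and convex on $[b,\infty)$. Then $V-b\in H^1_0(B_R)$ is an unbounded stable weak solution of $-\Delta v=f(b+v)$. By \cite[Theorem 3.1]{BV} it is the extremal solution, so this problem has no bounded nonnegative solution. By \cite[Theorem 2]{BCMR}, bounded nonnegative data below a weak stationary solution give a global solution. Hence the solution of \eqref{heat} with $u(\cdot,0)\equiv b$ is global. It increases in time, and if it were bounded it would converge to a bounded steady state. So it is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{thm:example}]
Condition \eqref{F1} implies $q=\qJL$. By \cite[Section 3.3]{Ku}, $V$ is locally stable in case (B) and is not in case (A). The corollary therefore follows from Theorem \ref{thm:main}.

By \cite[Lemma 2.3]{Ku}, the functions in Theorem \ref{thm:example} with $\nu\ne0$ satisfy \eqref{f1}, \eqref{f2} and \eqref{F1} with $k=1$. Here $\gamma=-\nu/(1+\nu)$ if $N=10$, and $\gamma=-\nu/(\pJL-1)$ if $N\ge11$. For $\nu=0$ we have $f'F\equiv\qJL$, so \eqref{F1} holds with $k=2$ and $\gamma=0$. Thus (A) holds for $\nu<0$ and (B) holds for $\nu\ge0$. Corollary \ref{cor} and Theorem \ref{thm:rate} complete the proof.
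\end{proof}

\end{document}
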